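\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MT}{\mathrm{MT}}

\title[Sharp exponential embeddings on Lie groups]{Sobolev spaces on Lie groups:\\ sharp exponential embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a noncompact connected Lie group, of local dimension $d$ with respect to a H\"ormander system of left-invariant vector fields, and let $\mu_\chi$ be a relatively invariant measure on $G$. The Sobolev space $L^p_{d/p}(\mu_\chi)$ is known to embed in a weighted $L^q$ space for every finite $q\geq p$. We strengthen this to a Moser--Adams inequality with the optimal exponent, endpoint included. The result holds for fractional powers of the sub-Laplacian with drift and for every equivalent norm defined by a left-invariant differential operator, such as the horizontal gradient. The exponent depends only on the tangent Carnot group. We also characterize when the lower order term of the norm can be omitted, and we find the exact asymptotics of the embedding constants as $q\to\infty$.
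\end{abstract}

\maketitle

\section{Introduction}

At the critical order of smoothness, Sobolev functions on $\R^n$ are exponentially integrable, although they need not be bounded. This was shown by Trudinger~\cite{Tr}. The largest admissible exponent was found by Moser~\cite{Mo} for the gradient and by Adams~\cite{Ad} for higher order derivatives. Their theorems have been extended to unbounded domains~\cite{LR}, to the full $k$-th gradient~\cite{SS}, and to several classes of Riemannian manifolds~\cite{Fo,FMQ,Bh}. For subelliptic structures, Cohn and Lu~\cite{CL} found the sharp exponent on the Heisenberg group and for homogeneous potentials on stratified groups. Balogh, Manfredi and Tyson~\cite{BMT} found it for the horizontal gradient on Carnot groups. Global versions are in~\cite{LL,MQ,RY1}. All these subelliptic results concern groups with dilations.

\smallskip

On arbitrary connected Lie groups, the Sobolev embedding theorem is due to Bruno, Peloso, Tabacco and Vallarino~\cite{BPTV}. It was extended to power weights in~\cite{RY2}, and spaces associated with weighted subcoercive operators were studied in~\cite{BCP}. The work closest to ours is that of Bruno, Peloso and Vallarino~\cite{BPV}. They estimated the embedding constants up to a factor depending on the group, and deduced Moser--Trudinger inequalities for exponents below a threshold which comes from those estimates. To our knowledge the optimal exponent was not known in this generality. We determine it here.

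\smallskip

Let $G$ be a noncompact connected Lie group with identity $e$, left Haar measure $\lambda$, right Haar measure $\rho$ and modular function $\delta$, so that $\dd\lambda=\delta\,\dd\rho$. Fix linearly independent left-invariant vector fields $X_1,\dots,X_\ell$ which generate the Lie algebra. Let $B_r$ be the Carnot--Carath\'eodory ball of radius $r$ about $e$. The local dimension $d$ is defined by $\lambda(B_r)\approx r^d$ for $r\le1$. Given a positive character $\chi$, set
\[
\dd\mu_\chi=\chi\,\dd\rho,\qquad \Delta_\chi=-\sum_{j=1}^\ell\big(X_j^2+(X_j\chi)(e)X_j\big),\qquad \kappa=\chi\delta^{-1}.
\]
We abbreviate $\mu=\mu_\chi$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\mu)}$, and we write $L^p_\alpha(\mu)$ for the domain of $\Delta_\chi^{\alpha/2}$ in $L^p(\mu)$. In the critical case $\alpha=d/p$, \cite[Theorem 1.1]{BPTV} states that
\begin{equation}\label{eq:old}
\|f\|_{L^q(\mu_{\chi^{q/p}\delta^{1-q/p}})}=\|\kappa^{1/p}f\|_{L^q(\lambda)}\lesssim\|f\|_p+\|\Delta_\chi^{\alpha/2}f\|_p,\qquad p\le q<\infty .
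\end{equation}
For a norm $\cN$ on $L^p_{d/p}(\mu)$ and $\beta>0$, we study the quantity
\[
\MT(\cN,\beta)=\sup_{\cN(f)\le1}\int_G\Phi_p\big(\beta\,|\kappa^{1/p}f|^{p'}\big)\,\dd\lambda,\qquad \Phi_p(t)=\sum_{j\in\mathbb N,\ j\ge p-1}\frac{t^j}{j!}.
\]
If it is finite for some $\beta$, then all the embeddings in~\eqref{eq:old} hold for the norm $\cN$.

The optimal $\beta$ is read off the tangent group $G_0$ of $G$. This is a Carnot group of homogeneous dimension $d$, with dilations $D_r$, horizontal vector fields $X_j^0$ and a Haar measure $|\cdot|$ induced by $\lambda$ (see Subsection~\ref{sub:tangent}). Let $R_\alpha$ be the convolution kernel of $(-\sum_j (X^0_j)^2)^{-\alpha/2}$ on $G_0$. Our first result is the following.

\begin{theorem}\label{thm:frac}
Let $\chi$ be a positive character of $G$, $1<p<\infty$, $\alpha=d/p$ and $\tau>0$. Let $\cN(f)$ be any one of the norms
\[
\big(\|\Delta_\chi^{\alpha/2}f\|_p^p+\tau\|f\|_p^p\big)^{1/p},\qquad \|(\Delta_\chi+\tau I)^{\alpha/2}f\|_p,\qquad \|f\|_p+\|\Delta_\chi^{\alpha/2}f\|_p .
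\]
Then $\MT(\cN,\beta)<\infty$ if and only if $\beta\le\beta_p$, where $\beta_p=|\{R_\alpha>1\}|^{-1}$.
\end{theorem}

The sharp exponent changes when the norm is replaced by an equivalent one, so Theorem~\ref{thm:frac} does not settle the case of the horizontal gradient $\nabla f=(X_1f,\dots,X_\ell f)$. We treat all differential norms at once. For a word $J=(j_1,\dots,j_m)$ put $|J|=m$ and $X_J=X_{j_1}\cdots X_{j_m}$. Let $Y$ be a finite-dimensional normed space, and let
\[
P=\sum_{|J|\le k}c_JX_J,\qquad P^0=\sum_{|J|=k}c_JX^0_J,\qquad c_J\in Y.
\]
We call $P$ \emph{coercive} if $\|Pf\|_p+\|f\|_p$ is an equivalent norm on $L^p_k(\mu)$. Examples are $\nabla$, the full gradient $(X_J)_{|J|=k}$ and $\nabla\Delta_\chi^m$, each with an arbitrary norm on its target space.

\begin{theorem}\label{thm:diff}
Let $\chi$ be a positive character of $G$, let $k$ be an integer with $1\le k<d$, and let $p=d/k$ and $\tau>0$. Let $P$ be coercive and $\cN(f)=(\|Pf\|_p^p+\tau\|f\|_p^p)^{1/p}$. Then $\MT(\cN,\beta)<\infty$ if and only if $\beta\le\beta_P$, where
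\[
\beta_P=\inf_v\big|\{|P^0v|>1\}\big|^{1/(p-1)}\in(0,\infty).
\]
The infimum is over all $v\in C^\infty(G_0\setminus\{0\})$ such that $v\circ D_r=v+\log r^{-d}$ for every $r>0$.
\end{theorem}

Neither exponent depends on $\chi$, on $\tau$, or on the geometry of $G$ at infinity. The geometry at infinity decides instead whether the term $\|f\|_p$ is needed.

\begin{theorem}\label{thm:hom}
Let $(\cP,\beta_0)$ be $(\Delta_\chi^{\alpha/2},\beta_p)$ as in Theorem~\ref{thm:frac}, or $(P,\beta_P)$ as in Theorem~\ref{thm:diff}.
\begin{itemize}
\item[(a)] The inequality
\begin{equation}\label{eq:hom}
\sup_{\|\cP f\|_p\le1}\ \sup_{\lambda(F)\le1}\ \int_F\exp\big(\beta|\kappa^{1/p}f|^{p'}\big)\,\dd\lambda<\infty
\end{equation}
holds exactly for $\beta\le\beta_0$ if
\begin{equation}\label{eq:hyp}
\int_{B_1}|f|\,\dd\mu\lesssim\|\cP f\|_p\qquad\forall f\in L^p_{d/p}(\mu).
\end{equation}
If~\eqref{eq:hyp} fails, then~\eqref{eq:hom} fails for every $\beta>0$.
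\item[(b)] Let $\cP$ be $\Delta_\chi^{\alpha/2}$ or $\nabla$. If $\chi\ne1$, then~\eqref{eq:hyp} holds, and Theorems~\ref{thm:frac} and~\ref{thm:diff} remain true with $\tau=0$. If $\chi=1$ and $G$ is unimodular, then~\eqref{eq:hyp} holds if and only if $\lambda(B_r)/r^d\to\infty$ as $r\to\infty$. If $\chi=1$ and $G$ is not unimodular, then~\eqref{eq:hyp} holds for $\nabla$.
\end{itemize}
\end{theorem}

In particular, for the left Haar measure and the operators in (b), the homogeneous inequality~\eqref{eq:hom} holds with the sharp exponent unless $G$ has polynomial growth of degree at most $d$. In that case it holds with no exponent. We also obtain the exact growth of the constants in~\eqref{eq:old}.

\begin{corollary}\label{cor:asym}
Let $\cN$ be a norm as in Theorem~\ref{thm:frac} or~\ref{thm:diff}, and let $\beta_0$ be its sharp exponent. The best constant $S_q$ in the inequality $\|\kappa^{1/p}f\|_{L^q(\lambda)}\le S_q\,\cN(f)$ satisfies
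\[
\lim_{q\to\infty}q^{-1/p'}S_q=(\ee\,p'\beta_0)^{-1/p'}.
\]
\end{corollary}

As in~\cite{Ad}, we represent $f$ as a potential of $\cP f$. To reach the endpoint, the $p'$-th power of the kernel must have integral at most $\beta_0^{-1}\log r^{-d}+O(1)$ outside $B_r$. For fractional powers this follows from a heat kernel parametrix. For $P$ the difficulty is greater, because the optimal kernel comes from a nonlinear problem on $G_0$; when $P=\nabla$ it is built in~\cite{BMT} from a singular solution of the $d$-Laplace equation. We obtain the kernel by duality, and know only that it is locally in $L^{p'}$ away from the origin. The main step is to transfer this rough kernel to $G$. We do so by mollifying it at a different scale on each dyadic annulus, in such a way that all the errors are summable.

\smallskip

Section~\ref{sec:prel} collects background material, and Section~\ref{sec:kernels} contains the version of Adams' lemma that we need. Theorem~\ref{thm:frac} is proved in Section~\ref{sec:frac}. Theorem~\ref{thm:diff} and Corollary~\ref{cor:asym} are proved in Section~\ref{sec:diff}, which ends with some explicit constants, and Theorem~\ref{thm:hom} in Section~\ref{sec:hom}. The transference result used in Section~\ref{sec:diff} is established in Section~\ref{sec:transfer}. Section~\ref{sec:final} lists what remains open.

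\section{Lie groups and their tangent groups}\label{sec:prel}

\subsection{Preliminaries on Lie groups}
Scalar functions are real-valued. We write $d_C$ for the Carnot--Carath\'eodory distance and $|x|=d_C(e,x)$ for $x\in G$. Volumes of balls and positive characters grow at most exponentially, and $\dd\mu=\kappa\,\dd\lambda$. Right translations by elements of a compact set are uniformly bounded on $L^q(\mu)$. Integrating along horizontal curves, we therefore get
\begin{equation}\label{eq:transl}
\|h(\cdot\,y)-h\|_q\le C_R\,|y|\,\|\nabla h\|_q,\qquad |y|\le R,\quad 1\le q<\infty .
\end{equation}
The norms of $Y$ and of its dual $Y^*$ are also written $|\cdot|$, and a dot denotes their pairing. For $K\colon G\to Y^*$ and $g\colon G\to Y$ we put
\[
T_Kg(x)=\int_GK(y)\cdot g(xy)\,\dd\mu(y).
\]

\subsection{The heat semigroup and Sobolev spaces}
The semigroup $\ee^{-t\Delta_\chi}$ is symmetric, Markovian and contractive on every $L^q(\mu)$; see~\cite{HMM}. Its kernel $H_t(x,y)$ with respect to $\mu$ is smooth and symmetric. We set $H_t(x)=H_t(x,e)$, so that $\ee^{-t\Delta_\chi}=T_{H_t}$. By~\cite[Lemma 2.3]{BPTV}, after a character is absorbed in the Gaussian factor, there are $b,\omega>0$ such that
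\begin{equation}\label{eq:gauss}
|X_{J,x}H_t(x,y)|\lesssim\kappa(y)^{-1}\,t^{-(d+|J|)/2}\,\ee^{\omega t}\,\ee^{-b\,d_C(x,y)^2/t},\qquad |J|\le1 .
\end{equation}
By interpolation, if $g$ is supported in $B_1$ and $1\le q\le r\le\infty$, then
\begin{equation}\label{eq:smooth}
\|\ee^{-t\Delta_\chi}g\|_r\lesssim\min(t,1)^{-\frac d2(\frac1q-\frac1r)}\|g\|_q .
\end{equation}
Identities between functions of $\Delta_\chi$ are checked on $L^2(\mu)$ by the spectral theorem, and extended to $L^p(\mu)$ by density.

Let $1<q<\infty$. We use the following results of~\cite[Sections 3 and 4]{BPTV}. The norm of $L^q_\alpha(\mu)$ is equivalent to $\|(\Delta_\chi+cI)^{\alpha/2}f\|_q$ for every $c>0$. For an integer $\alpha=k$ it is also equivalent to $\sum_{|J|\le k}\|X_Jf\|_q$. The spaces form a complex interpolation scale, whence
\begin{equation}\label{eq:interp}
\|f\|_{L^q_{k-1}(\mu)}\le\varepsilon\|f\|_{L^q_k(\mu)}+C_\varepsilon\|f\|_q\qquad\forall\varepsilon>0 .
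\end{equation}
These facts show that the examples listed before Theorem~\ref{thm:diff} are coercive. Moreover,
\begin{equation}\label{eq:sob}
L^q_m(\lambda)\hookrightarrow L^r(\lambda)\qquad\text{if}\quad 1/r=1/q-m/d>0.
\end{equation}
Finally, $C_c^\infty(G)$ is dense in $L^q_k(\mu)$; see e.g.~\cite{BCP}.

\subsection{The tangent group}\label{sub:tangent}
Let $\mathfrak g_m$ be the span of the commutators of the $X_j$ of length at most $m$, and let $s$ be the least integer for which $\mathfrak g_s$ is the whole Lie algebra $\mathfrak g$. Complete $X_1,\dots,X_\ell$ to a basis adapted to this filtration. Denote the weights of its elements by $w_1,\dots,w_n$, and use it to identify $\mathfrak g$ with $\R^n$. Put
\[
D_rx=(r^{w_1}x_1,\dots,r^{w_n}x_n),\qquad |x|_0=\max_i|x_i|^{1/w_i},\qquad \pi_r=\exp\circ D_r .
\]
The ball-box theorem~\cite{NSW} gives $|\exp x|\approx|x|_0$ near $0$, and $d=\sum_iw_i$. Fix $r_0>0$ so small that $\exp$ maps a neighbourhood of $\{|x|_0\le2r_0\}$ diffeomorphically into $B_{1/2}$. There we identify $x$ with $\exp x$. We normalize Lebesgue measure so that $\dd\mu=\cJ(x)\,\dd x$ with $\cJ$ smooth and $\cJ(0)=1$. This normalization does not depend on $\chi$.

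For $x,y$ in a compact set and small $r>0$, define $x\diamond_ry$ by $\pi_r(x)\pi_r(y)=\pi_r(x\diamond_ry)$. Since $[\mathfrak g_a,\mathfrak g_b]\subseteq\mathfrak g_{a+b}$, the Baker--Campbell--Hausdorff formula shows that $x\diamond_ry$ is smooth in $(r,x,y)$ up to $r=0$. The tangent group $G_0$ is $\R^n$ with the product $\diamond=\diamond_0$ and the Haar measure $\dd x$. Define
\[
X_j^rF(x)=\frac{\dd}{\dd t}\Big|_{t=0}F(x\diamond_rtX_j),\qquad\text{so that}\qquad X^r_j(f\circ\pi_r)=r\,(X_jf)\circ\pi_r .
\]
The fields $X_j^0$ are left-invariant on $G_0$. With $P^r=\sum_Jr^{k-|J|}c_JX_J^r$ we have $P^r(f\circ\pi_r)=r^k(Pf)\circ\pi_r$. The smoothness in $r$ gives
\begin{equation}\label{eq:Or}
X_J^r-X_J^0=O(r),\qquad P^r-P^0=O(r),\qquad \cJ\circ D_r-1=O(r),
\end{equation}
in the sense that the coefficients and all their derivatives are $O(r)$ on compact sets.

If $\Omega$ is homogeneous of degree $-d$ and locally integrable off the origin, polar coordinates give a number $\mathsf m(\Omega)$, linear in $\Omega$, such that
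\begin{equation}\label{eq:polar}
\int_{r_1<|x|_0<r_2}\Omega\,\dd x=\mathsf m(\Omega)\,d\log\frac{r_2}{r_1},\qquad\text{and}\qquad \mathsf m(\Omega)=|\{\Omega>1\}|\quad\text{if }\Omega\ge0 .
\end{equation}
The heat kernel of $\Delta^0=-\sum_j(X_j^0)^2$ is $h_t=t^{-d/2}h_1\circ D_{1/\sqrt t}$, where $h_1$ is a Schwartz probability density~\cite{FS}. For $0<\alpha<d$ the kernel
\[
R_\alpha=\frac1{\Gamma(\alpha/2)}\int_0^\infty t^{\alpha/2-1}h_t\,\dd t
\]
is continuous off the origin and homogeneous of degree $\alpha-d$.

We fix $\psi\in C_c^\infty(\{|x|_0<1\})$ with $0\le\psi\le1$ and $\psi=1$ on $\{|x|_0\le1/2\}$, and we write $\psi_r=\psi\circ D_{1/r}$.

\section{Critical kernels}\label{sec:kernels}

From now on $p\in(1,\infty)$ is fixed and $\alpha=d/p$. Decreasing rearrangements are taken with respect to $\lambda$.

\begin{definition}
Let $A>0$. A kernel $K$ on $G$ is \emph{$A$-critical} if $|K|\one_{B_1}\in L^{p',\infty}(\mu)$ and
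\[
\int_{G\setminus B_r}|K|^{p'}\,\dd\mu\le A\log r^{-d}+C\qquad\forall r\in(0,1].
\]
A kernel $E$ is a \emph{remainder} if $E\in L^{p'}(\mu)$ and $E\one_{B_1}\in L^{q'}(\mu)$ for some $q\in(1,p)$.
\end{definition}

\begin{lemma}\label{lem:perturb}
If $K$ is $A$-critical and $E$ is a remainder, then $K+E$ is $A$-critical.
\end{lemma}
\begin{proof}
We have $|K+E|^{p'}\le|K|^{p'}+C(|K|^{p'-1}|E|+|E|^{p'})$. The function $|K|^{p'-1}$ lies in $L^q(B_1)$ for every $q<p$, and in $L^p(G\setminus B_1)$. Hence the last two terms are integrable on $G$. The weak type condition is clear.
\end{proof}

The next result follows the argument of O'Neil~\cite{ON} and Adams~\cite{Ad}; see~\cite{FM,MQ} for versions on measure spaces. We give the proof, since our kernels satisfy no pointwise bounds and $G$ need not be unimodular.

\begin{proposition}\label{prop:adams}
Let $K$ be $A$-critical. There is $C$ such that, if $\|g\|_p\le1$ and $u=\kappa^{1/p}T_Kg$, then
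\[
\int_0^1\exp\big(A^{-1}u^*(\sigma)^{p'}\big)\,\dd\sigma\le C .
\]
\end{proposition}
\begin{proof}
Put $\kk=A^{-1/p'}\kappa^{1/p'}|K|$ and replace $g$ by $\kappa^{1/p}|g|$. Then $\|g\|_{L^p(\lambda)}\le1$ and $A^{-1/p'}|u|\le v$, where $v(x)=\int\kk(y)g(xy)\,\dd\lambda(y)$. We have
\begin{equation}\label{eq:kstar}
\kk^*(\sigma)\lesssim\sigma^{-1/p'}\quad(\sigma>0),\qquad\int_\sigma^\infty(\kk^*)^{p'}\le\log(1/\sigma)+C_0\quad(0<\sigma\le1).
\end{equation}
The second bound follows by removing from $G$ a ball $B_r$ with $r^d\approx\sigma$ and $\lambda(B_r)\le\sigma$.

For $t\ge0$ let $\sigma=\ee^{-t}$, $U(t)=v^*(\sigma)$ and $L(t)=(\int_0^\sigma(g^*)^p)^{1/p}$. Choose a set $S$ of measure $\sigma$ such that $g\ge g^*(\sigma)$ on $S$ and $g\le g^*(\sigma)$ off $S$. By the Hardy--Littlewood inequality, the contribution of $g\one_{S^c}$ to $v$ is everywhere at most
\[
g^*(\sigma)\int_0^\sigma\kk^*+\int_\sigma^\infty\kk^*g^*\le CL(t)+\int_\sigma^\infty\kk^*g^* .
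\]
By H\"older's inequality, $g\one_S$ and $\kk\one_{B_1^c}$ contribute at most $CL(t)$. The function $y\mapsto(\kk\one_{B_1})(y^{-1})$ is in $L^{p',\infty}(\lambda)$, because $\delta\approx1$ on $B_1$. So the contribution of $g\one_S$ and $\kk\one_{B_1}$, integrated over any set of measure $\sigma$, is at most $C\sigma^{1/p}\int_Sg\,\dd\lambda\le C\sigma L(t)$. Altogether,
\[
U(t)\le\int_{\ee^{-t}}^\infty\kk^*g^*+CL(t).
\]
With~\eqref{eq:kstar} and H\"older's inequality this gives, for $t,h\ge0$,
\begin{align}
U(t)&\le(t+C_0)^{1/p'}(1-L(t)^p)^{1/p}+CL(t),\label{eq:U1}\\
U(t+h)&\le(t+C_0)^{1/p'}+C(h+1)^{1/p'}L(t).\label{eq:U2}
\end{align}
In~\eqref{eq:U1} write $CL=2C\cdot L/2$ and apply H\"older's inequality in $\R^2$. We get $U(t)^{p'}\le(t+C_1)(1-cL(t)^p)$ for some $C_1\ge C_0$ and $c>0$. That is,
\[
\Psi(t):=t+C_1-U(t)^{p'}\ge c\,(t+C_1)L(t)^p\ge0 .
\]

Let $\xi\ge1$, and suppose that $\Psi(t)\le\xi$, $\Psi(t+h)\le\xi$ and $t\ge M\xi$. Then $L(t)^p\le C\xi/(t+C_1)$. Raise~\eqref{eq:U2} to the power $p'$ and use $(a+b)^{p'}\le a^{p'}+C(a^{p'-1}b+b^{p'})$. This yields
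\[
h-\xi\le C(h+1)^{1/p'}\xi^{1/p}+C(h+1)M^{-p'/p}.
\]
If $M$ is a large constant, it follows that $h\le C\xi$. Hence $\{\Psi\le\xi\}$ has measure at most $C\xi$, and
\[
\int_0^1\exp(v^*(\sigma)^{p'})\,\dd\sigma=\ee^{C_1}\int_0^\infty\ee^{-\Psi(t)}\,\dd t\le C.\qedhere
\]
\end{proof}

If in addition $\|u\|_{L^p(\lambda)}\le C$, then $u^*(1)\le C$, and so $\Phi_p(A^{-1}u^*(\sigma)^{p'})\lesssim u^*(\sigma)^p$ for $\sigma\ge1$. Therefore
\begin{equation}\label{eq:global}
\int_G\Phi_p(A^{-1}|u|^{p'})\,\dd\lambda\le C .
\end{equation}

We shall verify two properties, for an operator $\cP$, a norm $\cN$ and a number $\beta_0>0$.
\begin{itemize}
\item[(R)] For every $M>0$ there are a $\beta_0^{-1}$-critical kernel $K$ and a function $E_0$ with $|E_0(x)|\lesssim\ee^{-M|x|}$ such that $f=T_K\cP f+T_{E_0}f$ a.e., for every $f\in L^p_\alpha(\mu)$.
\item[(S)] For every $\beta>\beta_0$ there is $c>0$ with the following property. For all large $\Lambda$, some $f$ with $\cN(f)\le1$ satisfies $\beta|\kappa^{1/p}f|^{p'}\ge\Lambda$ on a set of $\lambda$-measure at least $c\,\ee^{-\Lambda}$.
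\end{itemize}

\begin{lemma}\label{lem:RS}
Property {\rm(R)} implies $\MT(\cN,\beta_0)<\infty$ for $\cN(f)=(\|\cP f\|_p^p+\tau\|f\|_p^p)^{1/p}$ and every $\tau>0$. Property {\rm(S)} implies $\MT(\cN,\beta)=\infty$ for every $\beta>\beta_0$.
\end{lemma}
\begin{proof}
Give $Y\oplus\R$ the $\ell^p$ sum norm. For large $M$ the kernel $(K,\tau^{-1/p}E_0)$ is $\beta_0^{-1}$-critical, and we apply~\eqref{eq:global} to $g=(\cP f,\tau^{1/p}f)$. For the second assertion, use (S) with an exponent strictly between $\beta_0$ and $\beta$, and let $\Lambda\to\infty$.
\end{proof}

\section{Fractional powers of the sub-Laplacian}\label{sec:frac}

In this section $a=\alpha/2$ and $A=1/\beta_p=\mathsf m(R_\alpha^{p'})$. The next lemma rests on a standard parametrix argument; much finer heat kernel expansions can be found in~\cite{CHT}.

\begin{lemma}\label{lem:kernel}
Let $\theta\in L^1(0,\infty)$ satisfy $\theta(t)=t^{a-1}/\Gamma(a)+O(t^a)$ on $(0,1)$, and let $K_\theta=\int_0^\infty\theta(t)H_t\,\dd t$. Then $K_\theta-\psi_{r_0}R_\alpha$ is a remainder. In particular $K_\theta$ is $A$-critical.
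\end{lemma}
\begin{proof}
Near the origin write $\Delta_\chi-\Delta^0=\sum_{1\le|\nu|\le2}a_\nu\partial^\nu$, and put $w(\nu)=\sum_i\nu_iw_i$. Apply~\eqref{eq:Or} to $\Delta_\chi$ on the sphere $|x|_0=1$. This gives $|a_\nu(x)|\lesssim|x|_0^{w(\nu)-1}$. Let $u_t=\psi_{r_0}h_t$ and $\varrho_t=(\partial_t+\Delta_\chi)u_t$. Since $h_1$ is a Schwartz function,
\[
|\varrho_t(x)|\lesssim t^{-(d+1)/2}\big(1+|x|_0/\sqrt t\big)^{-d-1},\qquad0<t\le1 .
\]
Thus $\|\varrho_t\|_1\lesssim t^{-1/2}$ and $\|\varrho_t\|_\infty\lesssim t^{-(d+1)/2}$, and $\varrho_t$ is supported in $B_1$. As $t\to0$, the measures $u_t\,\dd\mu$ tend to the Dirac mass at $e$. Duhamel's formula therefore reads
\[
u_t-H_t=\int_0^t\ee^{-(t-\sigma)\Delta_\chi}\varrho_\sigma\,\dd\sigma .
\]
The $L^1(\mu)$ norm of the right side is $O(t^{1/2})$. Its supremum is $O(t^{(1-d)/2})$: use~\eqref{eq:smooth} for $\sigma<t/2$ and contractivity for $\sigma>t/2$. Hence, for $1<q<\infty$ and $t\le1$,
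\[
\|u_t-H_t\|_{q'}\lesssim t^{\frac12-\frac d{2q}},\qquad\|H_t\|_{q'}\lesssim t^{-\frac d{2q}},
\]
while $\|H_t\|_{q'}\le\|H_1\|_{q'}$ for $t\ge1$. Now $K_\theta-\psi_{r_0}R_\alpha$ equals
\[
\int_0^1\frac{t^{a-1}}{\Gamma(a)}(H_t-u_t)\,\dd t+\int_0^1O(t^a)H_t\,\dd t+\int_1^\infty\theta(t)H_t\,\dd t-\psi_{r_0}\int_1^\infty\frac{t^{a-1}}{\Gamma(a)}h_t\,\dd t .
\]
The last term is bounded and compactly supported. The others lie in $L^{q'}(\mu)$ whenever $d/q<\alpha+1$, and this holds for $q=p$ and for some $q<p$.

Finally, $\psi_{r_0}R_\alpha$ is $A$-critical by~\eqref{eq:polar}, the ball-box theorem and the estimate $\cJ(x)=1+O(|x|_0)$. Lemma~\ref{lem:perturb} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
We begin with $\beta=\beta_p$. For the second norm, take $\theta(t)=t^{a-1}\ee^{-\tau t}/\Gamma(a)$. Then $f=T_{K_\theta}(\Delta_\chi+\tau I)^af$, and~\eqref{eq:global} applies.

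For the first norm we use a formula of Marchaud type (cf.~\cite{BBW}). Fix an integer $N>a$ and let
\[
\theta(t)=\frac1{\Gamma(a)}\sum_{j=0}^N(-1)^j\binom Nj(t-j)_+^{a-1}.
\]
For large $t$ this is an $N$-th difference, hence $O(t^{a-1-N})$, so Lemma~\ref{lem:kernel} applies. The Laplace transform of $\theta$ is $z^{-a}(1-\ee^{-z})^N$. Therefore $(I-\ee^{-\Delta_\chi})^Nf=T_{K_\theta}\Delta_\chi^af$. This is (R), with $E_0=\sum_{j=1}^N(-1)^{j+1}\binom NjH_j$, and Lemma~\ref{lem:RS} applies. The third norm dominates the first one with $\tau=1$.

It remains to prove (S). Take $c>\max(\omega,\tau)$, and $r_1\in(0,1)$ such that $\psi_{r_0}=1$ on $B_{r_1}$. For small $\varepsilon$ let
\[
\Lambda=\log\varepsilon^{-d},\qquad g=R_\alpha^{p'-1}\one_{B_{r_1}\setminus B_{2\varepsilon}},\qquad f=(\Delta_\chi+cI)^{-a}g .
\]
Then $\|g\|_p^p=A\Lambda+O(1)$ and $g(y)\lesssim|y|^{-\alpha}$. In particular $\|g\|_q=O(1)$ for each $q<p$. Lemma~\ref{lem:kernel} gives $f(e)=A\Lambda+O(1)$. For $x\in B_\varepsilon$, estimate~\eqref{eq:gauss} gives
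\[
|\nabla f(x)|\lesssim\int_{B_{r_1}\setminus B_{2\varepsilon}}|y|^{\alpha-d-1}|y|^{-\alpha}\,\dd\mu(y)\lesssim\varepsilon^{-1}.
\]
Hence $f\ge A\Lambda-C$ on $B_\varepsilon$.

By~\eqref{eq:smooth} with $q$ close to $p$, both $\|f\|_p$ and $\|(\Delta_\chi+cI)^{-1}g\|_p$ are $O(1)$. For $0\le\sigma\le c$ we have
\begin{equation}\label{eq:binom}
(\Delta_\chi+\sigma I)^a(\Delta_\chi+cI)^{-a}=\sum_{j\ge0}\binom aj(\sigma-c)^j(\Delta_\chi+cI)^{-j}.
\end{equation}
The series converges in operator norm, since $\sum_j|\binom aj|<\infty$ and $\|(\Delta_\chi+cI)^{-1}\|_{p\to p}\le1/c$. Thus $\|(\Delta_\chi+\sigma I)^af-g\|_p=O(1)$. Each of the three norms of $f$ is therefore $(A\Lambda)^{1/p}+O(1)$, and on $B_\varepsilon$
\[
|\kappa^{1/p}f/\cN(f)|^{p'}\ge A\Lambda\,(1-o(1)).
\]
As $\lambda(B_\varepsilon)\approx\ee^{-\Lambda}$, this is (S).
\end{proof}

\section{Differential norms}\label{sec:diff}

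Now $\alpha=k$ is an integer and $P$ is coercive. For $c\in\R$, let $\mathcal V_c$ be the set of $v\in C^\infty(G_0\setminus\{0\})$ such that $v\circ D_r=v+c\log r^{-d}$ for all $r>0$. For such $v$, the function $P^0v$ is homogeneous of degree $-k=-d/p$. By~\eqref{eq:polar},
\[
\gamma:=\beta_P^{\,p-1}=\inf_{v\in\mathcal V_1}\mathsf m(|P^0v|^p).
\]
This number is finite, because $\mathcal V_1$ contains $-d$ times the logarithm of any smooth homogeneous norm.

\begin{lemma}\label{lem:test}
We have $\beta_P>0$, and {\rm(S)} holds for the norm of Theorem~\ref{thm:diff} with $\beta_0=\beta_P$.
\end{lemma}
\begin{proof}
Let $v\in\mathcal V_1$, $\Lambda=\log\varepsilon^{-d}$ and $f=\psi_{r_0}\big((1-\psi_\varepsilon)v+\Lambda\psi_\varepsilon\big)$. Then $f=\Lambda$ on $\{|x|_0\le\varepsilon/2\}$ and $\|f\|_p=O(1)$. Near $\{|x|_0\le1\}$ we have $f\circ\pi_\varepsilon=\Lambda+(1-\psi)v$, so $|Pf|\lesssim\varepsilon^{-k}$ for $|x|_0\le\varepsilon$. For $\varepsilon<|x|_0<r_0/2$, \eqref{eq:Or} gives
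\[
Pf(x)=P^0v(x)+O\big(|x|_0^{1-k}\log(1/|x|_0)\big),
\]
and the error term is bounded in $L^p$ uniformly in $\varepsilon$. Elsewhere $Pf$ is uniformly bounded and has fixed compact support. Hence
\[
\cN(f)=\big(\Lambda\,\mathsf m(|P^0v|^p)\big)^{1/p}+O(1).
\]
Theorem~\ref{thm:frac} and coercivity force $\cN(f)^p\ge c\Lambda$ for large $\Lambda$, with $c>0$ independent of $v$. So $\gamma\ge c$. Taking $v$ close to the infimum, we obtain (S).
\end{proof}

The following lemma replaces the representation formulas of~\cite{CL,BMT}. We put $A=1/\beta_P$.

\begin{lemma}\label{lem:dual}
There is a measurable $K^0\colon G_0\to Y^*$, homogeneous of degree $k-d$, such that $\mathsf m(|K^0|^{p'})=A$ and
\[
\int_{G_0}K^0\cdot P^0F\,\dd x=F(0)\qquad\forall F\in C_c^\infty(G_0).
\]
\end{lemma}
\begin{proof}
Consider the $Y$-valued functions $W$ which are homogeneous of degree $-d/p$, with the norm $\mathsf m(|W|^p)^{1/p}$. They form an $L^p$ space over an annulus. Its dual consists of the $Y^*$-valued functions $K$ of degree $-d/p'=k-d$, with norm $\mathsf m(|K|^{p'})^{1/p'}$ and pairing $\mathsf m(K\cdot W)$. The affine subspace $P^0\mathcal V_1$ is parallel to $P^0\mathcal V_0$, and lies at distance $\gamma^{1/p}$ from the origin. The Hahn--Banach theorem gives $K^0$ with $\mathsf m(|K^0|^{p'})=\gamma^{-p'/p}=A$ and
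\[
\mathsf m(K^0\cdot P^0v)=c\qquad\forall v\in\mathcal V_c,\ c\in\R .
\]
By homogeneity, $K^0$ is locally integrable on $G_0$. Given $F\in C_c^\infty(G_0)$, the function
\[
v(x)=d\int_0^\infty\big(F(D_rx)-F(0)\one_{(0,1)}(r)\big)\frac{\dd r}r
\]
belongs to $\mathcal V_{F(0)}$, and $P^0v=d\int_0^\infty r^k(P^0F)\circ D_r\,\dd r/r$. Changing variables and using Fubini's theorem, we get
\[
F(0)=\mathsf m(K^0\cdot P^0v)=\frac1{\log2}\int_0^\infty\int_{r<|y|_0<2r}K^0\cdot P^0F\,\dd y\,\frac{\dd r}r=\int_{G_0}K^0\cdot P^0F\,\dd y.\qedhere
\]
\end{proof}

The next proposition carries $K^0$ over to $G$, with an error which is subcritical. It is proved in Section~\ref{sec:transfer}.

\begin{proposition}\label{prop:transfer}
There is an $A$-critical kernel $K'$, supported in $B_{1/2}$, such that the functional
\[
\mathcal E(f)=f(e)-\int_GK'\cdot Pf\,\dd\mu,\qquad f\in C_c^\infty(G),
\]
satisfies $|\mathcal E(f)|\lesssim\|f\|_{L^q_k(\mu)}$ for every $q<p$ sufficiently close to $p$.
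\end{proposition}

\subsection{Proof of Theorem~\ref{thm:diff}}
By Lemmas~\ref{lem:RS} and~\ref{lem:test}, it suffices to prove (R).

We use \v Sne\u\i berg's theorem (\cite{Sn}; see also~\cite[Appendix A]{ABES}). It says that an operator between two complex interpolation scales which is bounded below at one interior parameter is bounded below at all nearby parameters. The operator $(P,I)(\Delta_\chi+I)^{-k/2}$ is bounded from $L^q(\mu)$ to $L^q(\mu;Y\oplus\R)$ for all $q\in(1,\infty)$, and it is bounded below for $q=p$. So we may fix $q<p$ for which Proposition~\ref{prop:transfer} holds and
\begin{equation}\label{eq:coer}
\|h\|_{L^q_k(\mu)}\lesssim\|Ph\|_q+\|h\|_q .
\end{equation}

For $0<\sigma<1$, let $h_\sigma(x)$ be the $\lambda$-mean of $h$ over $xB_\sigma$. By~\eqref{eq:transl}, $\|h-h_\sigma\|_q\le C\sigma\|\nabla h\|_q$. By Minkowski's inequality, $\|h_\sigma\|_q\le C_\sigma\|\kappa^{1/q}h\|_{L^1(\lambda)}$. Together with~\eqref{eq:interp}, these give
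\begin{equation}\label{eq:ehrling}
\|h\|_{L^q_{k-1}(\mu)}\le\varepsilon\|h\|_{L^q_k(\mu)}+C_\varepsilon\|\kappa^{1/q}h\|_{L^1(\lambda)}\qquad\forall\varepsilon>0 .
\end{equation}
Take $M'$ large and a nonzero $\varphi\ge0$ in $C_c^\infty(G)$. Define $w(x)=\int\ee^{-M'|y|}\varphi(y^{-1}x)\,\dd\lambda(y)$. Then $w\approx\ee^{-M'|\cdot|}$ and $|X_Jw|\lesssim w$ for every $J$. Hence
\[
\|P(wf)-wPf\|_q\lesssim\|wf\|_{L^q_{k-1}(\mu)}.
\]
Let $\zeta\in C_c^\infty(G)$ equal $1$ on $B_1$. Since $\mathcal E(f)=\mathcal E\big((\zeta/w)\,wf\big)$, Proposition~\ref{prop:transfer}, \eqref{eq:coer} and~\eqref{eq:ehrling} yield
\[
|\mathcal E(f)|\lesssim\|wf\|_{L^q_k(\mu)}\lesssim\|wPf\|_q+\|w\kappa^{1/q}f\|_{L^1(\lambda)} .
\]
By the Hahn--Banach theorem,
\[
\mathcal E(f)=\int_G(E\cdot Pf+E_0f)\,\dd\mu,\qquad E/w\in L^{q'}(\mu),\quad|E_0|\lesssim w\kappa^{1/q-1}.
\]
If $M'$ is large enough, then $|E_0|\lesssim\ee^{-M|\cdot|}$, and $E$ is a remainder by H\"older's inequality. So $K=K'+E$ is $A$-critical by Lemma~\ref{lem:perturb}. Applying the identity just obtained to left translates, we get $f=T_KPf+T_{E_0}f$ for $f\in C_c^\infty(G)$. Both $T_K$ and $T_{E_0}$ are continuous from $L^p(\mu)$ to $L^p_{\mathrm{loc}}$, so (R) follows by density.\qed

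\begin{proof}[Proof of Corollary~\ref{cor:asym}]
Let $\cN(f)\le1$ and $u=\kappa^{1/p}f$. We have $t^{q/p'}\le(q/\ee p')^{q/p'}\ee^t$ for $t\ge0$, and $\MT(\cN,\beta_0)<\infty$. Splitting $G$ according to whether $|u|\le1$, we obtain
\[
\|u\|_{L^q(\lambda)}^q\le C+C\big(q/(\ee p'\beta_0)\big)^{q/p'},
\]
with $C$ independent of $q$. Conversely, (S) with $\Lambda=q/p'$ gives $S_q\ge c^{1/q}(q/(\ee p'\beta))^{1/p'}$ for every $\beta>\beta_0$ and all large $q$.
\end{proof}

\subsection{Explicit constants}
The exponents are the same on $G$ and on $G_0$, so known values on Carnot groups carry over. Let $\nabla f$ be measured in the Euclidean norm. If $\ell=n\geq2$ and $\lambda$ is the Riemannian volume, then $G_0=\R^n$. In this case $\beta_p$ is Adams' constant and $\beta_\nabla=n|S^{n-1}|^{1/(n-1)}$ is Moser's.

Suppose instead that $n=3$ and $\ell=2$, as may happen on $SL(2,\R)$ or on the motion group of the plane. Normalize $\lambda$ so that the frame $X_1,X_2,[X_1,X_2]$ has unit volume. Then $G_0$ is the Heisenberg group, $d=4$, and
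\[
R_2(x)=\frac1{2\pi}\big((x_1^2+x_2^2)^2+16x_3^2\big)^{-1/2}.
\]
Hence $\beta_2=32$. In the same normalization, the constant of~\cite{CL,LL} is $\beta_\nabla=(16\pi^2)^{1/3}$.

\section{Inequalities without a lower order term}\label{sec:hom}

\begin{proof}[Proof of Theorem~\ref{thm:hom}\,{\rm(a)}]
If~\eqref{eq:hom} holds for some $\beta>0$, we get~\eqref{eq:hyp} by covering $B_1$ with finitely many sets of measure at most $1$. By (S), \eqref{eq:hom} fails for $\beta>\beta_0$. It remains to deduce~\eqref{eq:hom} with $\beta=\beta_0$ from~\eqref{eq:hyp}.

Applied to left translates, \eqref{eq:hyp} gives $\int_{xB_1}|f|\,\dd\mu\lesssim\kappa(x)^{1/p'}\|\cP f\|_p$. Take $K$ and $E_0$ from (R), with $M$ large. Integrating the last inequality against $\ee^{-M|x|}\,\dd\lambda(x)$, we get $|\int E_0f\,\dd\mu|\lesssim\|\cP f\|_p$. By the Hahn--Banach theorem and left invariance, $T_{E_0}f=T_{E_1}\cP f$ for some $E_1\in L^{p'}(\mu)$.

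The kernel $E_1$ need not be a remainder, so we iterate. With $L=K+E_1$ we have $f=T_L\cP f$. Inserting this in the last term of (R) gives
\[
f=T_{K+E_2}\cP f,\qquad E_2(x)=\int_GE_0(y)L(y^{-1}x)\,\dd\lambda(y).
\]
Write $L=L_1+L_2$, where $L_1$ is integrable and supported in $B_1$, and $L_2\in L^{p'}(\mu)$. The contribution of $L_1$ to $E_2$ is $O(\ee^{-M|x|})$. The contribution of $L_2$ has $L^{p'}(\mu)$ norm at most $\|L_2\|_{p'}\int|E_0|\kappa^{1/p'}\dd\lambda$. On $B_1$ it is bounded by $C\int\ee^{-M|z|}|L_2(z)|\,\dd\rho(z)$, which is finite. These bounds also justify the use of Fubini's theorem. Thus $E_2$ is a remainder, and Lemma~\ref{lem:perturb} and Proposition~\ref{prop:adams} give~\eqref{eq:hom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}\,{\rm(b)}]
Let $\chi\ne1$. Then $c_j=(X_j\chi)(e)\neq0$ for some $j$. We have $\Delta_\chi\ge c_j^2/4$ on $L^2(\mu)$, by~\cite[Section 2.3]{BPTV}. By interpolation the semigroup decays exponentially on $L^p(\mu)$, so $\|f\|_p\lesssim\|\Delta_\chi^{\alpha/2}f\|_p$. The identity $\int X_j(|f|^p)\,\dd\mu=-c_j\int|f|^p\,\dd\mu$ gives $\|f\|_p\lesssim\|\nabla f\|_p$ as well. Hence~\eqref{eq:hyp} holds, and~\eqref{eq:global} applies to the kernel $K+E_2$ above. Sharpness for $\tau=0$ follows from sharpness for $\tau>0$.

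\smallskip

Let $\chi=1$ and let $G$ be nonunimodular. Choose $x$ with $\kappa(x)>1$, and put $a_j=\int_{x^jB_1}|f|\,\dd\lambda$. With $R=|x|+2$, \eqref{eq:transl} gives
\[
|a_{j+1}-a_j|\lesssim\int_{B_R}\int_{x^jB_1}|f(zy)-f(z)|\,\dd\lambda(z)\,\dd\lambda(y)\lesssim\kappa(x)^{-j/p}\|\nabla f\|_p .
\]
Since $a_j\lesssim\kappa(x)^{-j/p}\|f\|_p\to0$, summing over $j\ge0$ yields~\eqref{eq:hyp} for $\nabla$.

\smallskip

Finally, let $\chi=\delta=1$. By~\cite{Gu}, either $\lambda(B_r)$ grows exponentially, or $\lambda(B_r)\approx r^D$ for $r\ge1$ and some integer $D\ge1$. So if $\lambda(B_r)/r^d\to\infty$, there is $D>d$ with $\lambda(B_r)\gtrsim r^D$ for all $r>0$. Under this hypothesis Varopoulos' Sobolev inequalities~\cite{VSC} state that $\|f\|_q\lesssim\|\cP f\|_p$, where $1/q=1/p-\alpha/D>0$. This implies~\eqref{eq:hyp}.

Otherwise $\lambda(B_r)\approx r^D$ for $r\ge1$, with $D\le d$. For $\cP=\nabla$ we have $p=d\ge2$. The functions $f_R=\min\{1,(1-\log|x|/\log R)_+\}$ equal $1$ on $B_1$ and satisfy $\|\nabla f_R\|_d^d\lesssim(\log R)^{1-d}$. So~\eqref{eq:hyp} fails.

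For $\cP=\Delta_\chi^{\alpha/2}$, suppose that~\eqref{eq:hyp} holds. Apply it to $f=(\Delta_\chi+cI)^{-\alpha/2}g$, where $0\le g\in C_c(G\setminus B_1)$. By~\eqref{eq:binom}, $\|\cP f\|_p\lesssim\|g\|_p$ uniformly in $c>0$. On groups of polynomial growth, $H_t(x,y)\gtrsim t^{-D/2}$ when $t\ge\max(1,d_C(x,y)^2)$; see~\cite[Chapter VIII]{VSC}. Letting $c\to0$, we obtain
\[
\int_G|y|^{\alpha-D}g(y)\,\dd\lambda(y)\lesssim\|g\|_p .
\]
Hence $|y|^{\alpha-D}\in L^{p'}(G\setminus B_1)$. This is impossible, because $(\alpha-D)p'\ge-D$.
\end{proof}

\section{Proof of Proposition~\ref{prop:transfer}: transference of the optimal kernel}\label{sec:transfer}

We proceed in five steps. We use the sets
\[
\Sigma=\{1/4\le|x|_0\le1\},\qquad\Sigma'=\{1/8\le|x|_0\le3/2\},\qquad\Sigma''=\{|x|_0\le2\}.
\]

\smallskip
\noindent\textbf{Step 1.} We construct $K'$.

Take a probability density $\phi\in C_c^\infty(\{|y|_0<1\})$, and put $\phi_\varepsilon=\varepsilon^{-d}\phi\circ D_{1/\varepsilon}$. With $K^0$ as in Lemma~\ref{lem:dual}, define
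\[
K^\varepsilon(x)=\int\phi_\varepsilon(y)K^0((-y)\diamond x)\,\dd y=\int\phi_\varepsilon(x\diamond(-z))K^0(z)\,\dd z .
\]
The second expression shows that $K^\varepsilon$ is smooth, and that
\begin{equation}\label{eq:Ck}
\|K^\varepsilon\|_{C^k(\Sigma'')}\lesssim\varepsilon^{-M},\qquad M=d+ks,\quad0<\varepsilon\le1 .
\end{equation}
The first expression and the left invariance of $P^0$ give
\begin{equation}\label{eq:moll}
\int K^\varepsilon\cdot P^0F\,\dd x=\int\phi_\varepsilon F\,\dd x\qquad\forall F\in C_c^\infty(G_0).
\end{equation}
Set
\[
r_j=2^{-j},\qquad\varepsilon_j=r_j^{1/(2M)},\qquad\eta_j=\psi_{r_j}-\psi_{r_{j+1}},\qquad K_j=K^{\varepsilon_jr_j},\qquad K'=\sum_{j\ge j_0}\eta_jK_j .
\]
Here $\eta_j\ge0$ is supported in $D_{r_j}\Sigma$, and $\sum_j\eta_j\le1$. We take $j_0$ so large that $r_{j_0}\le r_0$, $\varepsilon_{j_0}<1/4$, and $y\diamond\Sigma\subseteq\Sigma'$ and $y\diamond\Sigma'\subseteq\Sigma''$ whenever $|y|_0\le4\varepsilon_{j_0}$. By homogeneity,
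\begin{equation}\label{eq:scale}
K_j\circ D_{r_j}=r_j^{k-d}K^{\varepsilon_j},\qquad K_{j-1}\circ D_{r_j}=r_j^{k-d}K^{\varepsilon_j'},\qquad\varepsilon_j':=2\varepsilon_{j-1}\in[\varepsilon_j,4\varepsilon_j].
\end{equation}

\smallskip
\noindent\textbf{Step 2.} We show that $K'$ is $A$-critical.

Let $\Theta$ be convex and nondecreasing on $[0,\infty)$, with $\Theta(0)=0$. Two applications of Jensen's inequality give
\[
\Theta(|K'|)\le\sum_j\eta_j\Theta(|K_j|),\qquad\int\eta_j\Theta(|K_j|)\,\dd x\le\int\tilde\eta_j\Theta(|K^0|)\,\dd x,
\]
where $\tilde\eta_j(x)=\int\phi_{\varepsilon_jr_j}(y)\eta_j(y\diamond x)\,\dd y$. The function $\tilde\eta_j$ is supported in $D_{r_j}\Sigma'$, and $|\tilde\eta_j-\eta_j|\lesssim\varepsilon_j$.

Take $\Theta(t)=t^{p'}$. For $x\ne0$ we have $\int_0^\infty\eta_j(D_tx)\,\dd t/t=\log2$. Polar coordinates then give $\int\eta_j|K^0|^{p'}\dd x=A\,d\log2$. Since $\cJ=1+O(r_j)$ on the support of $\eta_j$,
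\[
\int\eta_j|K_j|^{p'}\,\dd\mu\le A\,d\log2+C\varepsilon_j .
\]
At most $\log_2(1/r)+C$ of the supports meet $G\setminus B_r$, and $\sum_j\varepsilon_j<\infty$. This proves the logarithmic bound.

Now take $\Theta(t)=(t-\xi)_+$ with $\xi>0$. We have $\sum_j\tilde\eta_j\lesssim1$ and $|\{|K^0|>t\}|=At^{-p'}$. Hence
\[
\xi\,|\{|K'|>2\xi\}|\lesssim\int(|K^0|-\xi)_+\,\dd x\lesssim\xi^{1-p'},
\]
which is the weak type bound.

\smallskip
\noindent\textbf{Step 3.} We estimate the rescalings of $f$.

After multiplying by a cutoff, which does not change $\mathcal E(f)$, we may assume that $f$ is supported in $B_1$. There $\mu\approx\lambda$, so we may normalize $\|f\|_{L^q_k(\lambda)}=1$. Let $\nu=d/q-k$, and take $q\in(1,p)$ so close to $p$ that $\nu<1/(4sM)$. For $0\le m\le k$ define $q_m$ by $d/q_m=m+\nu$; thus $q_k=q$. By~\eqref{eq:sob}, $\|X_Jf\|_{L^{q_m}(\lambda)}\lesssim1$ when $|J|=m$. For $r\le r_{j_0}$ and $F=f\circ\pi_r$, it follows that
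\begin{equation}\label{eq:F1}
\|X_J^rF\|_{L^{q_m}(\Sigma'')}\lesssim r^{m-d/q_m}=r^{-\nu},\qquad|J|=m\le k .
\end{equation}
We claim that, if $|J|=m<k$ and $|y|_0\le\varepsilon\le4\varepsilon_{j_0}$, then
\begin{equation}\label{eq:F2}
\|(X_J^rF)(y\diamond\cdot\,)-X_J^rF\|_{L^q(\Sigma')}\lesssim\varepsilon^{1/s}r^{-\nu}.
\end{equation}
Let $x\in\Sigma'$, $z=\pi_r(x)$ and $z'=\pi_r(y\diamond x)$. Then $z^{-1}z'=\pi_r\big((-x)\diamond_r(y\diamond x)\big)$. The argument of $\pi_r$ is smooth in $(r,x,y)$ and vanishes for $y=0$, so its coordinates are $O(\varepsilon)$. By the ball-box theorem, $d_C(z,z')\le\sigma:=Cr\varepsilon^{1/s}$.

Put $h=X_Jf$. Comparing $h(z)$ and $h(z')$ with the mean of $h$ over $zB_\sigma\subseteq z'B_{2\sigma}$, we get
\[
|h(z)-h(z')|\lesssim o(z)+o(z'),\qquad o(z):=\frac1{\lambda(B_{2\sigma})}\int_{B_{2\sigma}}|h(zu)-h(z)|\,\dd\lambda(u).
\]
By~\eqref{eq:transl} for the measure $\lambda$, we have $\|o\|_{L^{q_{m+1}}(\lambda)}\lesssim\sigma$. The map $x\mapsto y\diamond x$ preserves $\dd x$. So the difference in~\eqref{eq:F2} has $L^{q_{m+1}}(\Sigma')$ norm at most
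\[
Cr^{m-d/q_{m+1}}\sigma\approx\varepsilon^{1/s}r^{-\nu}.
\]
Since $q_{m+1}\ge q$, the claim follows.

\smallskip
\noindent\textbf{Step 4.} We decompose the error.

Let $Q_jf=P^0(\psi_{r_j}f)-\psi_{r_j}P^0f$. The supports of $\eta_j$ and $\phi_{\varepsilon_jr_j}$ are disjoint. Hence~\eqref{eq:moll} gives $\int K_j\cdot P^0(\eta_jf)\,\dd x=0$, that is,
\[
\int\eta_jK_j\cdot P^0f\,\dd x=\int K_j\cdot Q_{j+1}f\,\dd x-\int K_j\cdot Q_jf\,\dd x .
\]
Moreover, as $j\to\infty$,
\[
\int K_j\cdot Q_{j+1}f\,\dd x=\int\phi_{\varepsilon_jr_j}f\,\dd x-\int\psi_{r_{j+1}}K_j\cdot P^0f\,\dd x\longrightarrow f(e),
\]
because $f$ is smooth and $\int\psi_{r_{j+1}}|K_j|\,\dd x\lesssim r_j^k$. Summation by parts now gives
\begin{equation}\label{eq:dec}
\mathcal E(f)=\int K_{j_0}\cdot Q_{j_0}f\,\dd x+\sum_{j\ge j_0}\mathsf I_j+\sum_{j>j_0}\mathsf{II}_j,
\end{equation}
where
\[
\mathsf I_j=\int\eta_jK_j\cdot(P^0f-\cJ Pf)\,\dd x,\qquad\mathsf{II}_j=\int(K_j-K_{j-1})\cdot Q_jf\,\dd x .
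\]

\smallskip
\noindent\textbf{Step 5.} We bound the terms of~\eqref{eq:dec}.

The first term is $O(1)$, after an integration by parts. For the others write $r=r_j$, $\varepsilon=\varepsilon_j$, $\varepsilon'=\varepsilon_j'$ and $F=f\circ\pi_r$. By~\eqref{eq:scale},
\[
\mathsf I_j=\int\eta_0K^\varepsilon\cdot\big(P^0-(\cJ\circ D_r)P^r\big)F\,\dd x .
\]
We move all derivatives off $F$, and use~\eqref{eq:Or}, \eqref{eq:Ck} and~\eqref{eq:F1}. This gives
\begin{equation}\label{eq:I}
|\mathsf I_j|\lesssim r\varepsilon^{-M}\|F\|_{L^1(\Sigma'')}\lesssim r^{1/2-\nu}.
\end{equation}

By Leibniz' rule, $Q_0=\sum_{|J|<k}b_JX_J^0$, where the $b_J$ are smooth, $Y$-valued and supported in $\Sigma$. By~\eqref{eq:scale}, $\mathsf{II}_j=\int(K^\varepsilon-K^{\varepsilon'})\cdot Q_0F\,\dd x$. As in~\eqref{eq:I}, replacing each $X^0_J$ by $X^r_J$ costs $O(r^{1/2-\nu})$. Thus
\[
\mathsf{II}_j=\int(K^\varepsilon-K^{\varepsilon'})\cdot W\,\dd x+O(r^{1/2-\nu}),\qquad W=\sum_{|J|<k}b_JX_J^rF .
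\]
For $|y|_0\le4\varepsilon$, the function $W_y=W(y\diamond\cdot\,)-W$ is supported in $\Sigma'$. By~\eqref{eq:F1} and~\eqref{eq:F2},
\[
\|W_y\|_{L^{q_{k-1}}(\Sigma')}\lesssim r^{-\nu},\qquad\|W_y\|_{L^q(\Sigma')}\lesssim\varepsilon^{1/s}r^{-\nu}.
\]
Since $1/p=(1-\nu)/q+\nu/q_{k-1}$ and $\nu<1/2$, H\"older's inequality gives $\|W_y\|_{L^p(\Sigma')}\lesssim\varepsilon^{1/(2s)}r^{-\nu}$. As $K^0\in L^{p'}(\Sigma')$, we obtain
\[
\Big|\int(K^\varepsilon-K^0)\cdot W\,\dd x\Big|=\Big|\int\phi_\varepsilon(y)\int K^0\cdot W_y\,\dd x\,\dd y\Big|\lesssim\varepsilon^{1/(2s)}r^{-\nu},
\]
and the same bound holds with $K^{\varepsilon'}$ in place of $K^\varepsilon$. Therefore
\[
|\mathsf I_j|+|\mathsf{II}_j|\lesssim r_j^{\frac1{4sM}-\nu}.
\]
The exponent is positive, so the series in~\eqref{eq:dec} converge and $|\mathcal E(f)|\lesssim1$.\qed

\section{Final remarks}\label{sec:final}

Some questions are not answered here. The exponent $\beta_P$ is given by a variational problem on $G_0$, which we do not solve in closed form in general. Theorem~\ref{thm:hom} reduces the homogeneous inequality to~\eqref{eq:hyp} in all cases. However, we have not translated~\eqref{eq:hyp} into a condition on the group for general $P$, nor for fractional powers when $G$ is nonunimodular and $\chi=1$. We have also not studied the existence of extremal functions, or inequalities with exact growth such as those of~\cite{MQ}. The latter seem most interesting when $G$ has polynomial growth of degree exactly $d$, where the tangent group should compete with the asymptotic cone.

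\end{document}
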